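\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Da}{\partial_{t}^{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Failure of the energy law for time-fractional equations]{Failure of the energy dissipation law for time-fractional phase-field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Allen--Cahn, Cahn--Hilliard and molecular beam epitaxy equations with a Caputo derivative of order $0<\alpha<1$, the energy is known to stay below its initial value. Whether it is nonincreasing in time has been an open question. We show that the answer is negative for every $\alpha$ and whenever the energy is not convex, even for smooth and arbitrarily small data.
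The same solutions show that the monotonicity of the weighted time averages of the energy, proved by Quan, Tang and Yang, is sharp in the scale of weights $\theta^{\beta-1}(1-\theta)^{-\beta}$: it fails for every $\beta>\alpha$.
The proof extends a time-dilation estimate of Ignat to solutions that remain near a saddle point. Their energy varies at the rate $O(t^{-1-\alpha})$, while nearby solutions gain an energy of order $t^{-2\alpha}$ in unit time.
The same estimate gives a counterexample with a uniformly convex energy in the plane.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the energy along time-fractional gradient flows
\begin{equation}\label{eq:flow}
\Da(u-u_0)+\En'(u)=0,\qquad t>0 .
\end{equation}
Here $0<\alpha<1$, $\En'$ is the gradient of a functional $\En$ in a Hilbert space $H$, and
\[
\Da v=\frac{d}{dt}(g_{1-\alpha}\ast v),\qquad g_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},\qquad (g\ast v)(t)=\int_0^tg(t-s)v(s)\,ds .
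\]
Our main examples are the Allen--Cahn, Cahn--Hilliard and molecular beam epitaxy equations,
\begin{align}
\Da(u-u_0)&=\eps^2\Delta u+u-u^3,\label{AC}\\
\Da(u-u_0)&=-\Delta\big(\eps^2\Delta u+u-u^3\big),\label{CH}\\
\Da(u-u_0)&=-\eps^2\Delta^2u+\operatorname{div}\big((|\nabla u|^2-1)\nabla u\big).\label{MBE}
\end{align}
They are posed on a flat torus $\Omega$ of dimension $d\le3$. For \eqref{AC} and \eqref{CH}, $\Omega$ may also be a smooth bounded domain of $\rr^d$, with Neumann conditions. We denote by $\lambda_1$ the first positive eigenvalue of $-\Delta$. The energy of the first two equations and that of the third one are
\[
\En(u)=\int_\Omega\Big(\frac{\eps^2}2|\nabla u|^2+\frac{(1-u^2)^2}4\Big)dx,\qquad
\En(u)=\int_\Omega\Big(\frac{\eps^2}2|\Delta u|^2+\frac{(1-|\nabla u|^2)^2}4\Big)dx .
\]

For $\alpha=1$ the energy is nonincreasing. For $0<\alpha<1$, Tang, Yu and Zhou \cite{TYZ} proved that $\En(u(t))\le\En(u_0)$. Their computations suggest the full dissipation law
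\begin{equation}\label{eq:law}
\En(u(t))\le\En(u(s)),\qquad 0\le s\le t,
\end{equation}
whose validity was left open (see also \cite{DYZ,QTY,FKW}). A substitute for \eqref{eq:law} involves the averages
\[
\En_\beta[u](t)=\int_0^tg_{1-\beta}(t-s)\,g_\beta(s)\,\En(u(s))\,ds,\quad 0<\beta<1,\qquad \En_1[u](t)=\En(u(t)).
\]
The weight has integral one, and it concentrates at $s=t$ as $\beta\to1$. By a theorem of Quan, Tang and Yang \cite{QTY} for \eqref{AC} and \eqref{CH}, $\En_\beta[u]$ is nonincreasing if $\beta\le\alpha$.

We prove that \eqref{eq:law} is false, and that the range $\beta\le\alpha$ cannot be enlarged.

\begin{theorem}[Failure of the dissipation law]\label{thm:main}
Let $0<\alpha<1$ and $\eps>0$, and consider one of the equations \eqref{AC}--\eqref{MBE}. For \eqref{CH} and \eqref{MBE} assume that $\eps^2\lambda_1<1$. Let $\varrho>0$. For every large $T$ there is a solution $u^T$ on $[0,T]$, whose datum is a finite linear combination of eigenfunctions of the Laplacian, such that $|u^T|\le\varrho$ and
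\[
\En(u^T(T))>\En(u^T(T-1)).
\]
More precisely, for each $\alpha<\beta\le1$ there is $c>0$ such that, for all large $T$,
\[
\En_\beta[u^T](T)-\En_\beta[u^T](T-1)\ge c\,T^{\beta-1-2\alpha}.
\]
\end{theorem}

The condition $\eps^2\lambda_1<1$ says exactly that the energy is not convex on the functions of mean zero. The data can be very simple. For \eqref{AC} on $\rr/2\pi\mathbb Z$ they can be taken of the form
\begin{equation}\label{eq:explicit}
u_0(x)=b+a(\cos kx+\cos2kx),
\end{equation}
where $k>1/\eps$ is an integer and $a$, $b$ are small constants.

The mechanism can be seen in a formal computation. We move the datum to the right-hand side of \eqref{eq:flow}, where it acts as a slowly decreasing force:
\[
\Da u+\En'(u)=g_{1-\alpha}(t)\,u_0 .
\]
Let $0$ be a saddle point of $\En$, and let $u$ be a solution that tends to $0$ and satisfies $\|u'(t)\|\lesssim t^{-1}$. Then the first term is negligible for large $t$, and
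\begin{equation}\label{eq:formal}
\En'(u(t))\approx g_{1-\alpha}(t)\,u_0,\qquad \Big|\frac d{dt}\En(u(t))\Big|\lesssim t^{-1-\alpha}.
\end{equation}
The memory makes the approach to the saddle algebraic, but the departure from it remains exponential. If $\En''(0)\psi=-\mu\psi$, with $\mu>0$ and $\|\psi\|=1$, nearby solutions have the form $u+z(t)\psi$, with $z'\approx\mu^{1/\alpha}z$, and
\[
\En(u+z\psi)-\En(u)\approx g_{1-\alpha}(t)\langle u_0,\psi\rangle\,z-\frac\mu2z^2 .
\]
If $\langle u_0,\psi\rangle\ne0$ and $z$ has the same sign, the right-hand side gains an amount of order $t^{-2\alpha}$ in a time of order one. Since $2\alpha<1+\alpha$, the slow variation in \eqref{eq:formal} cannot compensate for this gain. For a quadratic energy, $u(t)\to0$ forces $\langle u_0,\psi\rangle=0$. The nonlinearity bends the stable set of the saddle and removes this orthogonality.

The next theorem justifies this computation for a general saddle point, which may be degenerate. Its assumptions are listed in Section~\ref{sec:setting}. We denote by $-\mu$ the least eigenvalue of $L=\En''(0)$, by $P_1$ the projection on its eigenspace, and by $V$ the domain of $L$.

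\begin{theorem}[Energy profile near a saddle]\label{thm:profile}
Assume \textup{(L)}, \textup{(N)}, \textup{(K)} and \textup{(C)}, and let $\kappa=\mu^{1/\alpha}$ and $\varrho>0$. There are a global solution $u$ of \eqref{eq:flow}, with $P_1u_0\ne0$ and $u(t)\to0$ in $V$, and solutions $u^T$ on $[0,T]$, for all large $T$, such that for $\alpha<\beta\le1$ and $s\le0$
\[
\lim_{T\to\infty}\frac{\En_\beta[u^T](T+s)-\En_\beta[u](T)}{g_\beta(T)\,g_{1-\alpha}(T)^2}
=\frac{\kappa^{\beta-1}\|P_1u_0\|^2}{\mu}\Big(e^{\kappa s}-2^{\beta-2}e^{2\kappa s}\Big).
\]
All these solutions are bounded by $\varrho$ in $V$, and their data are finite linear combinations of eigenvectors of $L$.
\end{theorem}

The limit is strictly increasing in $s\le0$. One may ask whether \eqref{eq:law} holds at least for convex energies, which have no saddle points and for which there is a general existence theory \cite{Akagi,LS}. It does not.

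\begin{theorem}[Convex energies]\label{thm:convex}
For every $0<\alpha<1$ there are a real analytic function $\En$ on $\rr^2$, with bounded and uniformly positive definite Hessian, and a solution of \eqref{eq:flow} that violates \eqref{eq:law}.
\end{theorem}

All three theorems rest on the bound $\|u'(t)\|\lesssim t^{-1}$, which we prove by the method of Ignat \cite[Theorem~1.2]{Ignat}. For a convection--diffusion equation, he compares the solution with its time dilations, in the spirit of B\'enilan and Crandall \cite{BC}. The comparison bounds the time increments by the operator, the memory bounds the operator by the power $\alpha$ of the increments, and the estimate closes because $\alpha<1$. The use of $g_{1-\alpha}u_0$ as a source term is also taken from \cite{Ignat}. The comparison in that paper requires an accretive operator, and $\En'$ is not accretive near a saddle. We replace accretivity by an estimate for the solutions of the linearized equation that do not grow exponentially (Lemma~\ref{lem:linear}).

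Stable manifolds of hyperbolic equilibria of fractional ODEs were constructed by Cong, Doan, Siegmund and Tuan \cite{CDST} with the Lyapunov--Perron method, and our treatment of the unstable modes follows theirs. We allow a kernel of $L$, so that Theorem~\ref{thm:main} has no exceptional values of $\eps$.

The earlier results on \eqref{eq:law} that we know of are positive and concern modified energies. The theorem of \cite{QTY} states that $\int_0^1w(\theta)\En(u(\theta t))\,d\theta$ is nonincreasing if $w\ge0$ and $w(\theta)\theta^{1-\alpha}(1-\theta)^\alpha$ is nonincreasing. The same paper shows that the Caputo derivative of order $\alpha$ of the energy is nonpositive. Nonincreasing functionals that add a history term to $\En$ are found in \cite{LTZ,QTWY,FKW}. To our knowledge, no counterexample to \eqref{eq:law} was known. Theorem~\ref{thm:main} shows that some modification of the energy is necessary. It also shows that a time discretization whose energies converge to the exact ones cannot decrease $\En$ at every step for all data and all small time steps. The increase that we find is small, and the data of $u^T$ are exponentially close to the stable set of the saddle, which may explain why simulations do not show it. We do not decide \eqref{eq:law} for \eqref{CH} and \eqref{MBE} in the convex range $\eps^2\lambda_1\ge1$.

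Section~\ref{sec:prelim} recalls what we need from fractional calculus. Section~\ref{sec:wp} gives the abstract setting and verifies the assumptions for \eqref{AC}--\eqref{MBE}. The linearized equation is estimated in Section~\ref{sec:linear}. In Section~\ref{sec:regularity} we prove the time regularity and construct the solution $u$. Theorems~\ref{thm:main} and \ref{thm:profile} are proved in Section~\ref{sec:growth}, and Theorem~\ref{thm:convex} in Section~\ref{sec:convex}.

\section{Preliminaries}\label{sec:prelim}

This section contains a pointwise formula for $\Da$, an energy inequality, and a decomposition of the solutions of the unstable scalar equation. Throughout, $H$ is a real Hilbert space with norm $\|\cdot\|$. We often use that $g_\alpha\ast g_{1-\alpha}=1$.

\subsection{Fractional derivatives}
Let $v\in C([0,T];H)$ be locally Lipschitz on $(0,T]$. Then, for $0<t\le T$,
\begin{equation}\label{marchaud}
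\Da\big(v-v(0)\big)(t)=g_{1-\alpha}(t)\Big(v(t)-v(0)+\alpha\int_0^1\frac{v(t)-v(\theta t)}{(1-\theta)^{1+\alpha}}\,d\theta\Big).
\end{equation}
This is Marchaud's formula. For Lipschitz $v$ it is an integration by parts. If $v$ is continuous and vanishes near $t$, it follows by differentiating the kernel. The general case is a sum of these two.

\begin{lemma}[Energy inequality]\label{lem:energy}
If $q\in C([0,T];H)$ and $v=v_0+g_\alpha\ast q$, then
\[
\tfrac12\|v(t)\|^2\le\tfrac12\|v_0\|^2+\big(g_\alpha\ast\langle q,v\rangle\big)(t),\qquad 0\le t\le T .
\]
\end{lemma}

\begin{proof}
By density we may take $q\in C^1$. Then $v\in W^{1,1}(0,T;H)$ is locally Lipschitz on $(0,T]$. Formula \eqref{marchaud} and the inequality $2\langle y,y-z\rangle\ge\|y\|^2-\|z\|^2$ give $\Da(\|v\|^2-\|v_0\|^2)\le2\langle q,v\rangle$, and we convolve with $g_\alpha$.
\end{proof}

\subsection{Mittag-Leffler functions and unstable modes}
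Let $E_{\alpha,b}$ be the Mittag-Leffler functions. For $\lambda\in\rr$ set
\[
s_\lambda(t)=E_{\alpha,1}(-\lambda t^\alpha),\qquad r_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha).
\]
We use the following classical facts \cite{Jin,Podlubny}. The Laplace transform of $r_\lambda$ is $(z^\alpha+\lambda)^{-1}$. For continuous $q$, the only continuous solution of $y=y_0+g_\alpha\ast(q-\lambda y)$ is
\begin{equation}\label{duhamel}
y=s_\lambda y_0+r_\lambda\ast q=r_\lambda\ast(g_{1-\alpha}y_0+q).
\end{equation}
For $\lambda\ge0$,
\begin{equation}\label{ML}
0<s_\lambda(t)\le1,\qquad 0\le r_\lambda(t)\le C(\alpha)\,t^{\alpha-1}(1+\lambda t^\alpha)^{-2}.
\end{equation}

For $\lambda<0$ we separate the exponential part of $r_\lambda$. This produces a kernel $G$ on the whole line, for which we write
\[
(G\star q)(t)=\int_0^\infty G(t-s)q(s)\,ds,\qquad t>0 .
\]

\begin{lemma}\label{lem:unstable}
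Let $\mu>0$, $\kappa=\mu^{1/\alpha}$ and $G(t)=r_{-\mu}(t)1_{\{t>0\}}-\alpha^{-1}\kappa^{1-\alpha}e^{\kappa t}$. Then
\begin{equation}\label{Gbound}
|G(t)|\le C\min\{t^{\alpha-1},t^{-1-\alpha}\}\quad(t>0),\qquad |G(t)|\le Ce^{\kappa t}\quad(t<0),
\end{equation}
and $G\star g_{1-\alpha}$ is bounded. If $q$ is continuous and of polynomial growth, the solution of $y=y_0+g_\alpha\ast(q+\mu y)$ is
\begin{equation}\label{split}
y(t)=\frac{e^{\kappa t}}\alpha\Big(y_0+\kappa^{1-\alpha}\int_0^\infty e^{-\kappa s}q(s)\,ds\Big)+\big(G\star(g_{1-\alpha}y_0+q)\big)(t).
\end{equation}
In particular, $y$ has polynomial growth if and only if the first term vanishes.
\end{lemma}

\begin{proof}
In the plane cut along the negative axis, $(z^\alpha-\mu)^{-1}$ has one pole, at $z=\kappa$, with residue $\alpha^{-1}\kappa^{1-\alpha}$. Moving the contour of the inverse Laplace transform to the cut gives
\[
G(t)=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{e^{-st}s^\alpha}{|s^\alpha e^{i\pi\alpha}-\mu|^2}\,ds,\qquad t>0 .
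\]
Since $|s^\alpha e^{i\pi\alpha}-\mu|\ge\sin(\pi\alpha)\max\{s^\alpha,\mu\}$, we obtain \eqref{Gbound}. Hence
\[
|G\star g_{1-\alpha}|\le C\,g_\alpha\ast g_{1-\alpha}+C\int_0^\infty e^{-\kappa s}g_{1-\alpha}(s)\,ds\le C .
\]
The last integral equals $\kappa^{\alpha-1}$, so \eqref{split} follows from \eqref{duhamel}.
\end{proof}

\section{Well-posedness}\label{sec:wp}

We now state the assumptions of Theorem~\ref{thm:profile}, solve a truncated equation for all times, and check the assumptions for the phase-field equations.

\subsection{The abstract setting}\label{sec:setting}
We consider energies of the form
\[
\En(u)=\tfrac12\langle Lu,u\rangle+\Phi(u),\qquad \En'(u)=Lu+N(u).
\]
\begin{itemize}
\item[(L)] $L$ is self-adjoint in $H$ and bounded from below, and it has compact resolvent. Its least eigenvalue $-\mu$ is negative.
\end{itemize}
Let $V=D(L)$ and $W=D(|L|^{1/4})$, with the norms $\|(1+|L|)u\|$ and $\|(1+|L|)^{1/4}u\|$. Let $-\mu=-\mu_1<\dots<-\mu_n$ be the negative eigenvalues, let $P_j$ be the corresponding spectral projections, and put $\kappa_j=\mu_j^{1/\alpha}$ and $\kappa=\kappa_1$. We denote by $P_-$, $P_0$, $P_+$ the projections on the negative, zero and positive parts of the spectrum, and we write
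\[
P_c=P_0+P_+,\qquad u_-=P_-u,\qquad u_c=P_cu .
\]
The next assumptions are required only near $0$ in $V$.
\begin{itemize}
\item[(N)] $\Phi\in C^2$ and $\Phi'(u)w=\langle N(u),w\rangle$, where $N$ is of class $C^1$ from $V$ to $W$, $N(0)=0$ and $N'(0)=0$.
\item[(K)] If $\ker L\ne\{0\}$, then $\Phi$ is convex and $\langle N(u),u\rangle\ge c\|u\|^4$ for some $c>0$.
\item[(C)] There are $\ell\ge2$ and a bounded symmetric $\ell$-linear map $N_\ell:V^\ell\to H$ such that $\|N(u)-N_\ell(u,\dots,u)\|=o(\|u\|_V^\ell)$ as $u\to0$, and
\[
P_1N_\ell(v,\dots,v)\neq0\qquad\text{for some }v\in P_cV .
\]
\end{itemize}
Condition (C) couples the most unstable modes to those that are not unstable. The simplest example is $\En(x,y)=\frac12(x^2-y^2)+x^2y$.

A \emph{solution} of \eqref{eq:flow} on $[0,T]$ is a function $u\in C([0,T];V)$ with $u=u_0-g_\alpha\ast\En'(u)$ in $H$. It is \emph{global} if it is a solution for every $T$.

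\subsection{The truncated equation}\label{sec:truncated}
In Sections~\ref{sec:wp}--\ref{sec:growth}, $\delta>0$ is a small number that depends only on $\alpha$ and $L$. The constants $C$ that multiply $\delta$ also depend only on $\alpha$ and $L$. By (N) there is a closed ball $B\subset V$, with center $0$ and radius $\varrho_0$, on which (N) and (K) hold and
\[
\|N'(u)\|_{\cL(V,W)}\le\delta .
\]
We call $M\in\cL(V,H)$ \emph{admissible} if it is symmetric, its norm is at most $\delta$, and it is nonnegative when $\ker L\ne\{0\}$. The operators $N'(u)$, $u\in B$, and their averages are admissible.

Let $\pi(u)=\vartheta u$, with $\vartheta=\min\{1,\varrho_0/\|u\|_V\}$, be the projection of $V$ on $B$, and let $\tilde N=N\circ\pi$. The map $\tilde N:V\to W$ is bounded and $\delta$-Lipschitz, and
\begin{equation}\label{NM}
\tilde N(u)=Mu,\qquad\text{where}\quad M=\vartheta\int_0^1N'(\theta\vartheta u)\,d\theta\quad\text{is admissible.}
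\end{equation}
Let $S(t)$ and $R(t)$ act on the eigenspace of an eigenvalue $\lambda$ as multiplication by $s_\lambda(t)$ and $r_\lambda(t)$. By \eqref{ML}, $S$ is strongly continuous on $V$, and
\begin{equation}\label{Rbound}
\|S(t)P_c\|_{\cL(V)}\le1,\qquad \|R(t)P_+\|_{\cL(W,V)}\le C\min\{t^{\alpha/4-1},t^{-1-\alpha}\}.
\end{equation}
As $P_-+P_0$ has finite rank, $\|R\|_{\cL(W,V)}$ is integrable on every $(0,T)$. The contraction principle, in the norm $\sup_{t\le T}e^{-bt}\|u(t)\|_V$ with $b$ large, shows that for each $u_0\in V$ the equation
\begin{equation}\label{truncated}
u=Su_0-R\ast\tilde N(u)
\end{equation}
has a unique solution $u\in C([0,\infty);V)$. On bounded intervals it depends continuously on $u_0$. By \eqref{duhamel}, applied on each eigenspace, \eqref{truncated} is equivalent to $u=u_0-g_\alpha\ast(Lu+\tilde N(u))$. Thus $u$ solves \eqref{eq:flow} for as long as it stays in $B$.

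\subsection{The phase-field equations}

\begin{lemma}\label{lem:models}
Under the hypotheses of Theorem~\ref{thm:main}, equations \eqref{AC}--\eqref{MBE} are of the form \eqref{eq:flow}. They satisfy \textup{(L)}, \textup{(N)}, \textup{(K)} and \textup{(C)} with $\ell=3$, and $V$ is embedded in $L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Let $A=-\Delta$, with periodic or Neumann conditions. For \eqref{CH} and \eqref{MBE} we work with functions of mean zero, and $H^{-1}$ carries the product $\int_\Omega(A^{-1}u)v\,dx$. The spaces and operators are
\[
\begin{array}{c|ccccc}
 & H & L & V & W & N(u)\\ \hline
\eqref{AC} & L^2 & \eps^2A-1 & D(A) & D(A^{1/4}) & u^3\\
\eqref{CH} & H^{-1} & \eps^2A^2-A & D(A^{3/2}) & L^2 & A(u^3)\\
\eqref{MBE} & L^2 & \eps^2A^2-A & H^4 & H^1 & -\operatorname{div}(|\nabla u|^2\nabla u)
\end{array}
\]
where the domains of the powers of $A$ are taken in $L^2$. A negative eigenvalue is $-1$ in the first case and $\lambda_1(\eps^2\lambda_1-1)$ in the other two. This gives (L). Since $d\le3$, $H^2(\Omega)$ is an algebra embedded in $L^\infty(\Omega)$, and products preserve the Neumann condition. So $N$ is a bounded cubic map from $V$ to $W$. Up to a constant, $\Phi(u)$ equals $\frac14\int_\Omega u^4\,dx$ in the first two cases and $\frac14\int_\Omega|\nabla u|^4\,dx$ in the third one. This gives (N) and (K).

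For (C), let $\psi\ne0$ be in the range of $P_1$, and let $\Theta(s)=\sin s+\frac12\sin2s$. The means of $\Theta'$ and $(\Theta')^3$ are $0$ and $\frac34$. For \eqref{AC} and \eqref{CH}, choose a smooth $\chi$, supported in a small ball of $\Omega$, with $\int_\Omega\chi^3\psi\,dx\ne0$. Let $v_k\in P_cV$ be the projection of $\chi(x)\Theta'(kx_1)$. The projection removes the components along finitely many eigenfunctions of $A$, and these tend to $0$ as $k\to\infty$. Hence
\[
\langle N(v_k),\psi\rangle=\int_\Omega v_k^3\psi\,dx\to\frac34\int_\Omega\chi^3\psi\,dx\ne0 .
\]
For \eqref{MBE}, $\psi$ is not constant, so we may assume that $\int_\Omega\chi^3\partial_1\psi\,dx\ne0$. If $v_k$ is the projection of $k^{-1}\chi(x)\Theta(kx_1)$, then
\[
\langle N(v_k),\psi\rangle=\int_\Omega|\nabla v_k|^2\nabla v_k\cdot\nabla\psi\,dx\to\frac34\int_\Omega\chi^3\partial_1\psi\,dx\ne0 .\qedhere
\]
\end{proof}

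\section{The linearized equation}\label{sec:linear}

We show that the solutions of the linearized equation that grow at most linearly obey the same bound as for an accretive operator. The first lemma says that the dissipation of the other modes controls the force that they exert on the unstable ones.

\begin{lemma}\label{lem:algebra}
Let $\delta$ be small, let $M$ be admissible and $\phi\in V$, and set
\[
h=P_-M\phi,\qquad D=\langle(L+M)\phi,\phi_c\rangle+\|\phi_-\|^2 .
\]
Then
\[
\|h\|\le C\delta\|\phi\|,\qquad \langle L\phi_c,\phi_c\rangle+\|\phi_-\|^2\le2D,\qquad \|h\|^2\le C\delta D .
\]
\end{lemma}

\begin{proof}
For $\psi\in P_-H$ we have $\|M\psi\|\le C\delta\|\psi\|$. The first bound follows by symmetry.

Assume that $\ker L=\{0\}$. By symmetry, $M$ also maps $H$ to $V'$ with norm at most $\delta$, and interpolation gives
\[
|\langle M\phi_c,\phi_c\rangle|\le\delta\langle(1+|L|)\phi_c,\phi_c\rangle\le C\delta\langle L\phi_c,\phi_c\rangle .
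\]
Moreover, $|\langle M\phi_-,\phi_c\rangle|\le C\delta\|\phi_-\|\|\phi_c\|$ and $\|\phi_c\|^2\le C\langle L\phi_c,\phi_c\rangle$. This proves the second bound. It implies $\|\phi\|^2\le CD$, and the third bound follows from the first.

Otherwise $M\ge0$. Let $a=\langle M\phi_c,\phi_c\rangle$. The Cauchy--Schwarz inequality for the form of $M$ gives $\|P_-M\phi_c\|^2\le C\delta a$. Therefore
\[
D\ge\langle L\phi_c,\phi_c\rangle+a-(C\delta a)^{1/2}\|\phi_-\|+\|\phi_-\|^2\ge\langle L\phi_c,\phi_c\rangle+\tfrac12\big(a+\|\phi_-\|^2\big),
\]
and $\|h\|^2\le C\delta(a+\|\phi_-\|^2)\le C\delta D$.
\end{proof}

The unstable modes are determined by the future, so we cannot work on a bounded time interval. To keep all suprema finite we use the weights
\[
\omega(t)=(1+\eta t)^2,\qquad 0<\eta\le1,
\]
and later let $\eta\to0$.

\begin{lemma}[Solutions without exponential growth]\label{lem:linear}
Let $\delta$ be small, and let $M\in C([0,\infty);\cL(V,H))$ have admissible values. Let $f\in C([0,\infty);H)$ and $\phi\in C([0,\infty);V)$ satisfy
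\[
\phi=\phi(0)+g_\alpha\ast(f-L\phi-M\phi),\qquad \|f(t)\|\le\Xi\,\omega(t)g_{1-\alpha}(t),
\]
and assume that $\|\phi(t)\|_V=O(t)$ as $t\to\infty$. Then
\[
\|\phi(t)\|\le C\big(\|\phi(0)\|+\Xi\big)\,\omega(t),\qquad t\ge0,
\]
with $C$ depending only on $\alpha$ and $L$.
\end{lemma}

\begin{proof}
We estimate $\phi_-$ with Lemma~\ref{lem:unstable} and $\phi_c$ with the energy inequality. Let $h(t)$ and $D(t)\ge0$ be as in Lemma~\ref{lem:algebra}, and set
\[
b=\|\phi(0)\|+\Xi,\qquad Y^2=\sup_{t\ge0}\frac{\|\phi(t)\|^2+(g_\alpha\ast D)(t)}{\omega(t)^2}.
\]
Since $D(t)=O(t^2)$, $Y$ is finite.

\emph{Step 1. The kernel.}
Let $G_j$ be the kernel of Lemma~\ref{lem:unstable} for $\mu_j$, and let $\cG=\sum_j|G_j|$. The weight is increasing, and $\omega(t+s)\le\omega(t)(1+s)^2$ for $s\ge0$. Splitting the integrals at $s=t$ and using \eqref{Gbound}, we find, uniformly in $\eta$,
\begin{equation}\label{G1}
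\cG\star\omega\le C\omega,\qquad \cG\star\omega^2\le C\omega^2,\qquad \cG\star(\omega g_{1-\alpha})\le C\omega .
\end{equation}
For $q\ge0$ we also have
\begin{equation}\label{G2}
g_\alpha\ast(\cG\star q)\le\cG\star(g_\alpha\ast q).
\end{equation}
Indeed, extend $q$ and $g_\alpha$ by zero to negative times. The right-hand side is then the convolution of the three functions on the line. On the left-hand side the values of $\cG\star q$ at negative times are omitted.

\emph{Step 2. The unstable modes.}
The function $P_j\phi$ has polynomial growth, so the exponential term in \eqref{split} vanishes for it. The datum and $f$ enter the other term in the same way, and
\[
\|\phi_-\|\le b\,\cG\star(\omega g_{1-\alpha})+\cG\star\|h\| .
\]
By \eqref{G1} and $\|h\|\le C\delta Y\omega$,
\begin{equation}\label{minus1}
\|\phi_-\|\le C(b+\delta Y)\,\omega .
\end{equation}
By \eqref{G1}, the Cauchy--Schwarz inequality and $\|h\|^2\le C\delta D$,
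\[
\|\phi_-\|^2\le Cb^2\omega\;\cG\star(\omega g_{1-\alpha})+C\delta\,\cG\star D .
\]
We convolve with $g_\alpha$. Since $g_\alpha\ast(\omega g_{1-\alpha})\le\omega$ and $g_\alpha\ast D\le Y^2\omega^2$, \eqref{G2} and \eqref{G1} give
\begin{equation}\label{minus2}
g_\alpha\ast\|\phi_-\|^2\le C(b^2+\delta Y^2)\,\omega^2 .
\end{equation}

\emph{Step 3. The remaining modes.}
Lemma~\ref{lem:energy} for $\phi_c$ reads
\[
\tfrac12\|\phi_c\|^2+g_\alpha\ast D\le\tfrac12\|\phi_c(0)\|^2+g_\alpha\ast\langle f,\phi_c\rangle+g_\alpha\ast\|\phi_-\|^2 .
\]
The term with $f$ is at most $\Xi Y\omega^2$. With \eqref{minus1} and \eqref{minus2} we obtain $Y^2\le C(b^2+bY+\delta Y^2)$. For small $\delta$ this gives $Y\le Cb$.
\end{proof}

\section{Time regularity and convergence to the saddle}\label{sec:regularity}

In this section we prove \eqref{eq:formal} for every global solution that stays in $B$. We then construct such a solution with $P_1u_0\ne0$.

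\subsection{Time regularity}
The next proof follows the scheme of \cite[Section~6]{Ignat}, with Lemma~\ref{lem:linear} in place of the $L^1$ contraction.

\begin{theorem}[Time regularity near a saddle]\label{thm:regularity}
Let $u$ be a global solution of \eqref{eq:flow} with values in $B$, and let $m=\sup_t\|u(t)\|$. For $t>0$ and $0\le\theta\le1$,
\[
\|u(t)-u(\theta t)\|\le Cm(1-\theta),\qquad \|\En'(u(t))\|\le Cm\,g_{1-\alpha}(t).
\]
\end{theorem}

\begin{proof}
Since $\En'$ is bounded on $B$, for each $\eta$ the quantity
\[
\Xi=\sup_{t>0}\frac{\|\En'(u(t))\|}{\omega(t)g_{1-\alpha}(t)}
\]
is finite. We bound the increments by $\Xi$, and then $\Xi$ by the increments.

\emph{Step 1. Dilations.}
Let $\frac12\le\theta<1$ and $u_\theta(t)=u(\theta t)$. A change of variables gives $u_\theta=u_0-\theta^\alpha g_\alpha\ast\En'(u_\theta)$. So $\phi=u-u_\theta$ solves the equation of Lemma~\ref{lem:linear}, with $\phi(0)=0$ and
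\[
M=\int_0^1N'(u_\theta+s\phi)\,ds,\qquad f=-(1-\theta^\alpha)\En'(u_\theta).
\]
Here $\|f\|\le(\theta^{-\alpha}-1)\Xi\,\omega g_{1-\alpha}\le2(1-\theta)\Xi\,\omega g_{1-\alpha}$. Hence
\begin{equation}\label{increments}
\|u(t)-u(\theta t)\|\le C\,\Xi\,\omega(t)(1-\theta),\qquad \tfrac12\le\theta\le1 .
\end{equation}
In particular, $u$ is locally Lipschitz from $(0,\infty)$ to $H$.

\emph{Step 2. A sublinear inequality for $\Xi$.}
We may now use \eqref{marchaud}. We bound all increments by $2m$, and those with $\theta\ge\frac12$ also by \eqref{increments}:
\[
\frac{\|\En'(u(t))\|}{g_{1-\alpha}(t)}\le Cm+\alpha\int_0^\infty\frac{\min\{2m,\,C\Xi\,\omega(t)s\}}{s^{1+\alpha}}\,ds\le Cm+Cm^{1-\alpha}\big(\Xi\,\omega(t)\big)^\alpha .
\]
As $\omega\ge1$, this gives $\Xi\le Cm+Cm^{1-\alpha}\Xi^\alpha$. Since $\alpha<1$, it follows that $\Xi\le Cm$, uniformly in $\eta$. We let $\eta\to0$ in the definition of $\Xi$ and in \eqref{increments}. For $\theta<\frac12$ the bound $2m$ suffices.
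\end{proof}

\begin{corollary}\label{cor:asymptotics}
In the situation of Theorem~\ref{thm:regularity}, as $t\to\infty$,
\[
\|u(t)\|_V\to0,\qquad \frac{\En'(u(t))}{g_{1-\alpha}(t)}\to u_0\quad\text{in }H .
\]
The function $F(t)=\En(u(t))$ is locally Lipschitz on $(0,\infty)$, and $|F'(t)|\le Cm^2t^{-1-\alpha}$ a.e.
\end{corollary}

\begin{proof}
Let $e=\En'(u(t))$, which tends to $0$ in $H$. We apply Lemma~\ref{lem:algebra} to $\phi=u(t)$, with $M$ as in \eqref{NM}. Since $Lu_-=P_-e-h$,
\[
D=\langle e,u_c\rangle+\|u_-\|^2\le m\|e\|+C\|e\|^2+C\delta D .
\]
Thus $D\to0$, so that $u_-\to0$ and $\langle Lu_c,u_c\rangle\to0$. If $\ker L=\{0\}$, this gives $\|u\|\to0$. Otherwise (K) gives the same conclusion, because
\[
c\|u\|^4\le\langle N(u),u\rangle=\langle e,u\rangle-\langle Lu,u\rangle\to0 .
\]
The convergence in $V$ follows from $\|u\|_V\le\|u\|+\|Lu\|\le\|u\|+\|e\|+\delta\|u\|_V$.

The integrand in \eqref{marchaud}, with $v=u$, tends to $0$ for each $\theta\in(0,1)$, and its norm is at most $Cm(1-\theta)^{-\alpha}$. The second limit follows by dominated convergence.

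Finally,
\[
F(t)-F(s)=\int_0^1\big\langle\En'\big(u(s)+\theta(u(t)-u(s))\big),u(t)-u(s)\big\rangle\,d\theta .
\]
So $F$ is locally Lipschitz. We divide by $t-s$ and let $s\to t$. The continuity of $u$ in $V$ and Theorem~\ref{thm:regularity} give $|F'(t)|\le Cm\,t^{-1}\|\En'(u(t))\|\le Cm^2t^{-1-\alpha}$.
\end{proof}

\subsection{The stable set}
We first choose the unstable part of the datum so that the solution stays small. We then use (C) to show that this part need not vanish.

\begin{lemma}\label{lem:stable}
For every small $v\in P_cV$ there is a global solution $u$ of \eqref{eq:flow}, with values in $B$, such that $P_cu_0=v$, $\sup_t\|u(t)\|_V\le C\|v\|_V$, and
\begin{equation}\label{perron}
P_ju_0=\kappa_j^{1-\alpha}\int_0^\infty e^{-\kappa_jt}P_jN(u(t))\,dt,\qquad 1\le j\le n .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in P_-H$ let $u^\xi$ solve \eqref{truncated} with datum $v+\xi$. The map
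\[
\xi\mapsto\sum_{j=1}^n\kappa_j^{1-\alpha}\int_0^\infty e^{-\kappa_jt}P_j\tilde N(u^\xi(t))\,dt
\]
is bounded and, by dominated convergence, continuous on the finite-dimensional space $P_-H$. By Brouwer's theorem it has a fixed point $\xi$. Let $u=u^\xi$.

By the choice of $\xi$, the exponential term in \eqref{split} vanishes for each $P_ju$, so $u_-$ is bounded. By \eqref{Rbound}, $P_+u$ is bounded in $V$. Also $P_0u=P_0v-g_\alpha\ast P_0\tilde N(u)=O(t^\alpha)$. We may therefore apply Lemma~\ref{lem:linear}, with $f=0$ and $M$ given by \eqref{NM}. Letting $\eta\to0$, we obtain $\sup_t\|u(t)\|\le C\|u_0\|$.

It follows that $m_V=\sup_t\|u(t)\|_V$ is finite. By \eqref{Rbound} and the equation for $\xi$,
\[
m_V\le C\|v+\xi\|_V+C\delta m_V,\qquad \|\xi\|_V\le C\delta m_V .
\]
Thus $m_V\le C\|v\|_V$. For small $v$ the solution stays in $B$, where $\tilde N=N$.
\end{proof}

\begin{lemma}[The stable set is not flat]\label{lem:curved}
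For every $\varrho>0$ there is a global solution $u$ of \eqref{eq:flow} such that $\sup_t\|u(t)\|_V\le\varrho$, $P_1u_0\ne0$, and $u_0$ is a finite linear combination of eigenvectors of $L$.
\end{lemma}

\begin{proof}
On $P_cV$ consider the symmetric multilinear map
\[
Q(v_1,\dots,v_\ell)=\kappa^{1-\alpha}\int_0^\infty e^{-\kappa t}P_1N_\ell\big(S(t)v_1,\dots,S(t)v_\ell\big)\,dt .
\]
By (C) and density, there are eigenvectors $e_1,\dots,e_\ell\in P_cV$ with $P_1N_\ell(e_1,\dots,e_\ell)\ne0$. Since the functions $s_\lambda$ are positive, $Q(e_1,\dots,e_\ell)$ is a positive multiple of this vector. By polarization, $Q(v,\dots,v)\ne0$ for some $v$ in the span of $e_1,\dots,e_\ell$.

Let $u^a$ be the solution of Lemma~\ref{lem:stable} for $av$, and let $a\to0^+$. Then $\|u^a\|_V=O(a)$ and $\|N(u^a)\|_W=o(a)$, uniformly in time. By \eqref{perron}, $P_-u^a(0)=o(a)$. So \eqref{truncated} gives $a^{-1}u^a(t)\to S(t)v$ in $V$ for each $t$. By \eqref{perron} and dominated convergence,
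\[
a^{-\ell}P_1u^a(0)\to Q(v,\dots,v)\ne0 .
\]
We take $u=u^a$ with $a$ small.
\end{proof}

\section{Growth of the energy}\label{sec:growth}

Let $0<\varrho\le\varrho_0$, and let $u$ be the solution of Lemma~\ref{lem:curved} for $\varrho/2$. We set
\[
\xi=P_1u_0\ne0,\qquad \gamma_T=g_{1-\alpha}(T).
\]
We fix $\nu\in(0,\kappa)$, depending only on $\alpha$ and $L$, with $\nu>\kappa_j$ for all $j\ge2$. In this section the constants in $O(\cdot)$ may depend on $u$, but not on $T$.

\subsection{Solutions that leave the saddle}
The perturbation of $u$ is specified by its amplitude at time $T$, and its initial value is one of the unknowns.

\begin{lemma}\label{lem:escape}
For every large $T$ there is a solution $u^T=u+\phi^T$ of \eqref{eq:flow} on $[0,T]$, bounded by $\varrho$ in $V$, such that $\phi^T(0)\in P_1H$ and
\begin{equation}\label{phibound}
\|\phi^T(t)\|_V\le C\|\xi\|\,\gamma_T\,e^{-\nu(T-t)},\qquad 0\le t\le T .
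\end{equation}
For every $s\le0$, as $T\to\infty$,
\begin{equation}\label{philimit}
\gamma_T^{-1}\phi^T(T+s)\to\mu^{-1}e^{\kappa s}\xi\quad\text{in }V .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Construction.}
Let $\zeta=\gamma_T\xi/\mu$. Given $\phi\in C([0,T];V)$, we define
\begin{gather*}
q=\tilde N(u)-\tilde N(u+\phi),\qquad
\phi_0=\alpha e^{-\kappa T}\zeta-\kappa^{1-\alpha}\int_0^Te^{-\kappa t}P_1q(t)\,dt,\\
\mathcal T\phi=S\phi_0+R\ast q .
\end{gather*}
If $\mathcal T\phi=\phi$, then $u+\phi$ solves \eqref{truncated} with datum $u_0+\phi_0$. By \eqref{split}, $s_{-\mu}(t)=\alpha^{-1}e^{\kappa t}+b(t)$, where $b=G_1\star g_{1-\alpha}$ is bounded. Since $\phi_0\in P_1H$,
\begin{equation}\label{Tphi}
(\mathcal T\phi)(t)=e^{\kappa(t-T)}\zeta+b(t)\phi_0+\int_0^TK(t-\sigma)q(\sigma)\,d\sigma,
\end{equation}
where
\[
K(t)=R(t)1_{\{t>0\}}-\alpha^{-1}\kappa^{1-\alpha}e^{\kappa t}P_1=G_1(t)P_1+R(t)(I-P_1)1_{\{t>0\}} .
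\]
By \eqref{Gbound}, \eqref{Rbound} and the choice of $\nu$,
\begin{equation}\label{Kbound}
\int_\rr e^{-\nu t}\|K(t)\|_{\cL(W,V)}\,dt<\infty .
\end{equation}

We use the norm $\|\phi\|_T=\sup_{t\le T}e^{\nu(T-t)}\|\phi(t)\|_V$. If two functions are at distance $d$, the corresponding values of $q(t)$ differ by at most $\delta d\,e^{-\nu(T-t)}$ in $W$. Since $\nu<\kappa$, those of $\phi_0$ differ by at most $C\delta d\,e^{-\nu T}$. By \eqref{Tphi} and \eqref{Kbound}, $\mathcal T$ is $C\delta$-Lipschitz, uniformly in $T$, and $\|\mathcal T0\|_T\le C\|\zeta\|$. For small $\delta$ it has a fixed point $\phi^T$, which satisfies \eqref{phibound}. For large $T$ we have $\|u+\phi^T\|_V\le\varrho$, so $u+\phi^T$ solves \eqref{eq:flow}.

\emph{Step 2. The limit.}
Let
\[
\delta_T(t)=\sup_{0\le\theta\le1}\big\|N'\big(u(t)+\theta\phi^T(t)\big)\big\|_{\cL(V,W)}\le\delta .
\]
By Corollary~\ref{cor:asymptotics} and \eqref{phibound},
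\begin{equation}\label{deltaT}
\delta_T(T+\sigma)\to0\qquad\text{for every }\sigma\le0 .
\end{equation}
We evaluate \eqref{Tphi} at $t=T+s$ and divide by $\gamma_T$. The first term becomes $\mu^{-1}e^{\kappa s}\xi$. The second one is $O(e^{-\nu T})$, by \eqref{phibound} at $t=0$. The norm of the third one is at most
\[
C\|\xi\|\int_{-T}^0\|K(s-\sigma)\|_{\cL(W,V)}\,e^{\nu\sigma}\,\delta_T(T+\sigma)\,d\sigma .
\]
It tends to $0$ by \eqref{Kbound}, \eqref{deltaT} and dominated convergence.
\end{proof}

\subsection{The energy profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
We compute the difference between the energies of $u^T$ and $u$, we average it, and we check that the energy of $u$ varies more slowly. Fix $\alpha<\beta\le1$ and $s\le0$.

\emph{Step 1. The difference of the energies.}
Let $e_T(t)=\En(u^T(t))-\En(u(t))$. With $\phi=\phi^T$,
\[
e_T=\langle\En'(u),\phi\rangle+\tfrac12\langle L\phi,\phi\rangle+\int_0^1\langle N(u+\theta\phi)-N(u),\phi\rangle\,d\theta,
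\]
and the last term is bounded by $\delta_T\|\phi\|_V^2$. By Theorem~\ref{thm:regularity} and \eqref{phibound},
\begin{equation}\label{ebound}
e_T(t)=O\big(\gamma_T^2e^{-\nu(T-t)}\big)\ \text{ on }[T/2,T],\qquad e_T(t)=O(e^{-\nu T/2})\ \text{ on }[0,T/2].
\end{equation}
We have $\langle u_0,\xi\rangle=\|\xi\|^2$ and $L\xi=-\mu\xi$. So Corollary~\ref{cor:asymptotics}, \eqref{philimit} and \eqref{deltaT} give, for every $\sigma\le0$,
\begin{equation}\label{elimit}
\frac{e_T(T+\sigma)}{\gamma_T^2}\to p(\sigma):=\frac{\|\xi\|^2}{\mu}\Big(e^{\kappa\sigma}-\frac12e^{2\kappa\sigma}\Big).
\end{equation}

\emph{Step 2. The averages.}
For $\beta<1$,
\[
\En_\beta[u^T](T+s)-\En_\beta[u](T+s)=\int_0^{T+s}g_{1-\beta}(T+s-t)\,g_\beta(t)\,e_T(t)\,dt .
\]
By \eqref{ebound}, the part $t<T/2$ is exponentially small. In the other part we substitute $t=T+s-\sigma$, and \eqref{ebound} allows us to use dominated convergence. Hence
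\begin{equation}\label{avlimit}
\begin{split}
\frac{\En_\beta[u^T](T+s)-\En_\beta[u](T+s)}{g_\beta(T)\gamma_T^2}&\to\int_0^\infty g_{1-\beta}(\sigma)\,p(s-\sigma)\,d\sigma\\
&=\frac{\kappa^{\beta-1}\|\xi\|^2}\mu\Big(e^{\kappa s}-2^{\beta-2}e^{2\kappa s}\Big).
\end{split}
\end{equation}
For $\beta=1$ the same limit is \eqref{elimit}.

\emph{Step 3. The energy of $u$.}
Let $F=\En(u)$. By Corollary~\ref{cor:asymptotics}, for $T\ge2|s|$ and $0<\theta\le1$,
\[
F(\theta(T+s))-F(\theta T)=O\big(|s|\,\theta^{-\alpha}T^{-1-\alpha}\big).
\]
For $\beta<1$ we have $\En_\beta[u](t)=\int_0^1g_{1-\beta}(1-\theta)g_\beta(\theta)F(\theta t)\,d\theta$, and $\theta^{-\alpha}g_\beta(\theta)$ is integrable near $0$ because $\beta>\alpha$. In all cases, therefore,
\[
\frac{\En_\beta[u](T+s)-\En_\beta[u](T)}{g_\beta(T)\gamma_T^2}=O\big(|s|\,T^{\alpha-\beta}\big)\to0 .
\]
Adding this to \eqref{avlimit} proves the theorem.
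\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:models}, Theorem~\ref{thm:profile} applies, and its solutions can be taken as small as we wish in $L^\infty(\Omega)$. The function $e^{\kappa s}-2^{\beta-2}e^{2\kappa s}$ has derivative $\kappa e^{\kappa s}(1-2^{\beta-1}e^{\kappa s})$, which is positive for $s<0$. We subtract the limits at $s=0$ and $s=-1$, and we note that $g_\beta(T)\gamma_T^2$ is a constant multiple of $T^{\beta-1-2\alpha}$.
\end{proof}

\begin{remark}[Explicit data]
To obtain \eqref{eq:explicit}, consider \eqref{AC} on the circle of length $2\pi/k$, with $\eps k>1$. Then $P_-=P_1$ is the mean value and $\mu=\kappa=1$. For $v=\cos kx+\cos2kx$, the map $Q$ in the proof of Lemma~\ref{lem:curved} satisfies
\[
Q(v,v,v)=\frac34\int_0^\infty e^{-t}\,s_{\eps^2k^2-1}(t)^2\,s_{4\eps^2k^2-1}(t)\,dt>0 .
\]
The data of $u$ and $u^T$ are then of the form $av$ plus a constant.
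\end{remark}

\begin{remark}[Stability of the counterexample]
For fixed $T$, the solution of \eqref{truncated} depends continuously on the datum. Hence \eqref{eq:law} fails on an open subset of $V$ whose closure contains $0$.
\end{remark}

\section{Convex energies}\label{sec:convex}

For a convex energy the dilation estimate holds without any smallness, and its constant does not depend on the energy. This is the accretive situation of \cite{Ignat}.

\begin{lemma}\label{lem:convex}
Let $\En\in C^1(\rr^2)$ be convex, let $u$ solve \eqref{eq:flow} on $[0,T]$, and let $m=\max_{[0,T]}|u|$. Then $u$ is locally Lipschitz on $(0,T]$, and
\[
|\En'(u(t))|\le C_\alpha m\,g_{1-\alpha}(t),\qquad 0<t\le T,
\]
where $C_\alpha$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
We repeat the proof of Theorem~\ref{thm:regularity} on $[0,T]$, with $\omega=1$. In Step 1, $\langle\En'(u)-\En'(u_\theta),\phi\rangle\ge0$ by convexity, and Lemma~\ref{lem:energy} gives
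\[
\tfrac12|\phi|^2\le g_\alpha\ast(|f||\phi|)\le2(1-\theta)\,\Xi\max_{[0,T]}|\phi| .
\]
This is \eqref{increments} with $C=4$. Step 2 is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
We use an energy with a sharp and slightly inclined valley along $x=0$. On its way to the valley the solution is pushed in the downhill direction. Once it is there, the memory of the datum pulls it back uphill. For $0<\vartheta\le1$ and $0<\tau\le\frac18$ let
\[
\En(x,y)=\sqrt{\tau^6+x^2}+x^2+\tau xy+\tau^2y^2+\tau\vartheta y .
\]
This function is real analytic, and its Hessian is bounded and uniformly positive definite. Let $u=(x,y)$ be the global solution with $u_0=(1,0)$. We choose $t_1=t_1(\alpha)$ with $2C_\alpha g_{1-\alpha}(t_1)\le\frac14$, and we put $T=3t_1$. The constants in $O(\cdot)$ below depend only on $\alpha$.

\emph{Step 1. The first component.}
Since $\langle\En'(u),u\rangle\ge-\tau|u|$, Lemma~\ref{lem:energy} gives $m^2\le1+2\tau g_{1+\alpha}(T)m$. So $m\le2$ for small $\tau$, and then $|\tau y|\le\frac14$. From
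\[
\partial_x\En=\frac{x}{\sqrt{\tau^6+x^2}}+2x+\tau y
\]
we see that, along the solution,
\[
|\partial_x\En|\le6,\qquad \partial_x\En>\tfrac14\ \text{ if }x>\tau^3,\qquad \partial_x\En<-\tfrac14\ \text{ if }x<-\tau^3 .
\]
Lemma~\ref{lem:convex} therefore gives $|x|\le\tau^3$ on $[t_1,T]$. At a point where $x$ attains a negative minimum over $[0,T]$, \eqref{marchaud} gives $\partial_x\En=-\Da(x-1)\ge0$. Hence $x\ge-\tau^3$ on $[0,T]$. Finally, $x\ge1-6g_{1+\alpha}\ge\frac12$ on an interval $[0,t_0]$, with $0<t_0=t_0(\alpha)\le t_1$. Since $g_\alpha$ is decreasing, these three bounds give
\begin{equation}\label{drift}
(g_\alpha\ast x)(2t_1)-(g_\alpha\ast x)(3t_1)\ge c_0+O(\tau^3),
\end{equation}
where
\[
c_0=\frac12\int_0^{t_0}\big(g_\alpha(2t_1-s)-g_\alpha(3t_1-s)\big)\,ds>0 .
\]

\emph{Step 2. The energy.}
The second equation reads $y=-\tau\,g_\alpha\ast(x+\vartheta+2\tau y)$. Thus
\[
y=-\tau\big(g_\alpha\ast x+\vartheta g_{1+\alpha}\big)+O(\tau^2)=O(\tau)\qquad\text{on }[0,T].
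\]
On $[t_1,T]$, where $|x|\le\tau^3$, it follows that
\[
\En(u)=\tau\vartheta y+O(\tau^3)=-\tau^2\vartheta\big(g_\alpha\ast x+\vartheta g_{1+\alpha}\big)+O(\tau^3).
\]
We fix $\vartheta=\vartheta(\alpha)$ with $\vartheta g_{1+\alpha}(T)\le c_0/2$. By \eqref{drift},
\[
\En(u(3t_1))-\En(u(2t_1))\ge\tfrac12c_0\vartheta\tau^2+O(\tau^3),
\]
which is positive for small $\tau$.
\end{proof}

\end{document}
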